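\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Dynamic Choice and Common Signals without a Common Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several Bayesian agents with unknown preferences choose repeatedly between two alternatives after seeing the same signals about a changing state. Deb and Renou show that, with two states and a common prior, such choices are rationalizable exactly when they contain no cycle. We remove both assumptions. With two states and arbitrary priors, recurring choices are rationalizable exactly when no three periods pairwise form cycles. With $K\geq3$ states, the model can be refuted exactly when there are at least $K^2$ agents, compared with $K$ under a common prior. Finally, a finite list of forbidden patterns characterizes all rationalizable data only if there are two states and either the prior is common or the state is time-invariant. In every other case the test is complete for the existential theory of the reals.
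\end{abstract}

\maketitle

\section{Introduction}

People who hear the same evidence need not start from the same opinion. Members of a monetary policy committee read the same reports, but they join the committee with their own views of the economy. Their uncertainty may also involve more than two scenarios. Does common information still restrict their votes? How large must the committee be for a restriction to exist? Can a researcher check it by searching for a few simple patterns?

\medskip

Our starting point is the main theorem of \citet{DR}. Two agents form a \emph{cycle} if they disagree one way in one period and the opposite way in another. With two states and a common prior, choice data is consistent with learning from common signals if, and only if, it has no cycle. We keep their framework, but allow any number $K$ of states and arbitrary priors.

\medskip

We first take two states. If the state is time-invariant, their characterization holds without a common prior (Proposition~\ref{prop:res}). If it can change, data that is observed twice over is rationalizable if, and only if, no three periods pairwise form cycles. If the state is also persistent, the condition is again the absence of cycles (Theorem~\ref{thm:two}).

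\medskip

We then find the exact number of agents needed to refute the model. It is $K$ with a common prior. Without one, it is $3$ for $K=2$ and $K^2$ for every $K\geq3$ (Theorem~\ref{thm:agents}). A third, ordered alternative lowers $K^2$ to $K^2-1$ (Theorem~\ref{thm:mult}). Lastly, we ask for the most complete extension one could hope for, namely a finite list of forbidden patterns that characterizes all data. Outside the cases in which cycles already do this, no such list exists, and the test is as hard as deciding whether a system of polynomial equations has a real solution (Theorem~\ref{thm:hard}). This is so even with two states.

\medskip

An example shows what changes. Three committee members vote at six meetings, as in Table~\ref{tab:intro}.

\begin{table}[h]
\caption{Votes: $x$ = ``raise the rate,'' $y$ = ``hold.''}\label{tab:intro}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Meeting & 1&2&3&4&5&6\\\hline
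Member 1 & $x$&$y$&$y$&$x$&$y$&$y$\\\hline
Member 2 & $y$&$x$&$y$&$y$&$x$&$y$\\\hline
Member 3 & $y$&$y$&$x$&$y$&$y$&$x$\\\hline
\end{tabular}
\end{table}

With two states and a common prior, the first two meetings refute the model. With different priors, the first three meetings can be explained: member 1 initially fears inflation the most, but this difference fades and preferences take over. No priors explain all six meetings with two states, because a difference that has faded cannot come back.

\subsection*{Related Literature}

The closest paper is \citet{DR}, which builds on the single-agent analyses of \citet{SY} and \citet{DL}. Its Section 5.2 reports, without formal statements, that when preferences are \emph{identical}, different priors give the no-cycle restriction for a time-invariant state and a weaker one otherwise. We let priors and preferences differ at once.

\medskip

With a common prior or a time-invariant state, our problem is a variant of the sign rank of \citet{PS}. Its hardness follows from \citet{Mnev}; see \citet{Basri}, \citet{BK} and \citet{Bert}. \citet{Peters} proves hardness, and rules out finite characterizations, for Euclidean preferences. Our statements about that case are thus essentially known. The new results concern different priors combined with a changing state, where the order of the observations matters.

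\medskip

We use the contraction of log-odds differences by nonnegative matrices, which goes back to \citet{Birk}. With a persistent binary state, it makes belief paths resemble the approaching pseudo-lines of \citet{FPS}, for which a given sequence of rankings can be tested by linear programming. Our hardness proof uses the finer restrictions of Bayes' rule. It borrows from \citet{MS} the idea of neutralizing a nonlinearity by working at a doubly exponentially small scale.

\section{The model}

Agents $i=1,\dots,I$ choose between $x$ and $y$ in periods $t=1,\dots,T$. We code $x$ as $+1$ and $y$ as $-1$. The researcher sees only the \emph{choice data} $\mX=(x_{i,t})$. The choices made in one period form a \emph{profile}.

The states are $0,\dots,K-1$, with $K\geq 2$. Agent $i$ has a full-support prior $p_i$, and $u_i(\omega)$ is her payoff from $x$ minus her payoff from $y$ in state $\omega$. We require $u_i(0)\geq0\geq u_i(1)$, with at least one inequality strict. The other entries are unrestricted.

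In period $t$, the state first moves according to a stochastic matrix $\Gamma_t$. Everyone then sees the same signal from a finite experiment, and chooses. Let $D_t$ be the diagonal matrix of likelihoods of the realized signal. By Bayes' rule, agent $i$'s belief is proportional to $p_i^\top M_t$, where
\[
M_t=\Gamma_1D_1\cdots\Gamma_tD_t .
\]

\begin{definition}
The data $\mX$ is \textbf{rationalizable with $K$ states} if there are priors, utilities, transitions and likelihoods such that $x_{i,t}\,p_i^\top M_tu_i>0$ for all $i$ and $t$.
\end{definition}

We call this the \emph{general model}. The \emph{restricted model} also requires a common prior or a time-invariant state (every $\Gamma_t$ is the identity). A model is \emph{refutable with $I$ agents} if some data with $I$ agents is not rationalizable in it.

\subsection{Discussion of the model}\mbox{}

\noindent{\sc The benchmark:} Periods $s$ and $t$ form a \emph{cycle} for agents $i$ and $j$ if $x_{i,s}=x_{j,t}=x$ and $x_{i,t}=x_{j,s}=y$. Theorem 1 of \citet{DR} says that, with $K=2$ and a common prior, $\mX$ is rationalizable if, and only if, it has no cycle. Their construction uses a uniform prior and a time-invariant state.

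\medskip

\noindent{\sc Priors versus preferences:} When the state is fixed, a prior can be absorbed into state-dependent utility. This familiar observation gives the restricted model a static description.

\begin{proposition}\label{prop:res}
The data is rationalizable in the restricted model if, and only if, there are $z_i,m_t\in\R^{K-2}$ and $v_i,c_t\in\R$ such that
\begin{equation}\label{eq:lin}
x_{i,t}\,(c_t+m_t\cdot z_i-v_i)>0\qquad\text{for all }i,t.
\end{equation}
In that case, one can have both a common prior and a time-invariant state.
\end{proposition}

\begin{proof}
$(\Rightarrow)$. We have $x_{i,t}\,q_t\cdot w_i>0$ for some probability vectors $q_t$. With a common prior, $q_t$ is the belief and $w_i=u_i$. With a fixed state, $q_t$ is the normalized diagonal of $M_t$ and $w_i(\omega)=p_i(\omega)u_i(\omega)$. Scale $w_i$ so that $w_i(0)-w_i(1)=1$. Then
\[
q_t\cdot w_i=q_t(0)+\sum_{k\geq2}q_t(k)\big(w_i(k)-w_i(1)\big)+w_i(1),
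\]
which has the required form.

$(\Leftarrow)$. Index coordinates by $k\geq2$. Scale the $z_i$ down and the $m_t$ up until $|\sum_kz_{i,k}|<1$. For small $\eta>0$, let $q_t(0)=1/K+\eta c_t$ and $q_t(k)=1/K+\eta m_{t,k}$, with the remaining mass on state $1$. Let
\[
u_i(1)=-\frac{1+\sum_kz_{i,k}}{K}-\eta v_i,\qquad u_i(0)=u_i(1)+1,\qquad u_i(k)=u_i(1)+z_{i,k}.
\]
Then $u_i(0)>0>u_i(1)$ and $q_t\cdot u_i=\eta(c_t+m_t\cdot z_i-v_i)$. A uniform prior $q_0$ and likelihoods proportional to $q_t/q_{t-1}$ generate these beliefs.
\end{proof}

\section{The testable implications with two states}\label{sec:two}

We begin by showing that a cycle no longer refutes the model.

\begin{example}
Agent $i$ gives state $0$ probability $0.9$ and chooses $x$ above $0.7$. For agent $j$, these numbers are $0.1$ and $0.3$. With no news, they choose $(x,y)$. If the state is then redrawn by a fair coin, they choose $(y,x)$.
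\end{example}

The pattern in Table~\ref{tab:intro} takes the place of the cycle.

\begin{definition}
The data has a \textbf{triple cycle} if there are three periods, any two of which form a cycle for some pair of agents.
\end{definition}

Write $\mX\mX$ for $\mX$ followed by a copy of itself. Call the state \emph{persistent} if $\det\Gamma_t\geq0$ for all $t$, so that state $0$ is at least as likely after state $0$ as after state $1$.

\begin{theorem}\label{thm:two}
With two states and arbitrary priors, the following are equivalent.
\begin{enumerate}
\item[(i)] $\mX$ has no triple cycle.
\item[(ii)] Every finite sequence of profiles taken from $\mX$, including $\mX$ itself, is rationalizable.
\item[(iii)] $\mX\mX$ is rationalizable.
\end{enumerate}
If the state must be persistent, the same holds with ``cycle'' in place of ``triple cycle.''
\end{theorem}

The proof uses two lemmas. Let $\ell_{i,t}$ be agent $i$'s log-odds of state $0$, and let $v_i$ be the log-odds at which she is indifferent. If $M_t$ is nonsingular, beliefs are interior, and we define the \emph{gap} $g_t(i,j)=|\ell_{i,t}-\ell_{j,t}|$. If $M_t$ is singular, all beliefs coincide from $t$ on, and we set $g_t=0$.

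\begin{lemma}\label{lem:gap}
\emph{(i)} Gaps are nonincreasing in $t$. Beliefs are ordered as the priors are if $\det M_t>0$, and in reverse if $\det M_t<0$.

\emph{(ii)} Suppose $i$ chooses $x$ and $j$ chooses $y$ in period $t$, and these agents have a cycle within periods $t,\dots,T$. Then $M_t$ is nonsingular and $\ell_{i,t}>\ell_{j,t}$.
\end{lemma}

\begin{proof}
(i) Let $0\leq s\leq t$ with $M_t$ nonsingular, and write $M_s^{-1}M_t=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\geq0$. Then $\ell_{i,t}=\phi_{s,t}(\ell_{i,s})$, where
\[
\phi_{s,t}(z)=\log\frac{ae^z+c}{be^z+d}.
\]
The derivative has the sign of $ad-bc$. With $\Lambda(z)=e^z/(1+e^z)$, it equals $\Lambda(z-\log\frac ca)-\Lambda(z-\log\frac db)$. Hence
\begin{equation}\label{eq:phi}
|\phi_{s,t}'(z)|=\int_{J_{s,t}}\Lambda'(z-\sigma)\,d\sigma\leq1,
\end{equation}
where $J_{s,t}$ is the possibly unbounded interval between $\log\frac ca$ and $\log\frac db$.

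(ii) Both agents use both alternatives, so $v_i$ and $v_j$ are finite, and their beliefs are interior whenever they disagree. The difference $\ell_{i,\cdot}-\ell_{j,\cdot}$ is above $v_i-v_j$ in one period of the cycle and below it in the other. In one of the two, the gap therefore exceeds $|v_i-v_j|$. By (i), $g_t(i,j)>|v_i-v_j|$. Since $\ell_{i,t}-\ell_{j,t}>v_i-v_j$, this difference must be $+g_t(i,j)$.
\end{proof}

\begin{lemma}\label{lem:linear}
If \eqref{eq:lin} holds with scalars $z_i$, $m_t$ and $|m_1|\geq\dots\geq|m_T|>0$, then $\mX$ is rationalizable with two states.
\end{lemma}

\begin{proof}
Put $m_0=m_1$, $c_0=0$ and $\lambda_t=m_t/m_{t-1}$. Give agent $i$ prior log-odds $\eta m_0z_i$ and threshold $\eta v_i$. Let the state stay unchanged with probability $(1+\lambda_t)/2$. This multiplies $\tanh(\ell/2)$ by $\lambda_t$, so it sends $\ell$ to $\lambda_t\ell+O(|\ell|^3)$. Let the signal have log-likelihood ratio $\eta(c_t-\lambda_tc_{t-1})$. By induction, $\ell_{i,t}=\eta(c_t+m_tz_i)+O(\eta^3)$, so any small $\eta>0$ works.
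\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(i)$\Rightarrow$(ii). Identify a profile with the set of agents choosing $x$. Two periods form a cycle exactly when their sets are not nested. By the theorem of \citet{Dil}, a finite family with no three pairwise non-nested sets splits into two chains, which we label $+$ and $-$. Neither has a cycle. So there are thresholds $v_i^+$ and $v_i^-$ such that each profile in chain $\pm$ is $\{i:c>v_i^\pm\}$ for some $c$. Apply Lemma~\ref{lem:linear} with $z_i=(v_i^--v_i^+)/2$, $v_i=(v_i^-+v_i^+)/2$ and $m_t=\pm1$ according to the chain.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let periods $s$ and $t$ of the first copy form a cycle. The same agents have a cycle in the second copy. By Lemma~\ref{lem:gap}, their beliefs are ordered oppositely at $s$ and $t$, so $\det M_s\det M_t<0$. This cannot hold for all three pairs among three periods.

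With a persistent state it cannot hold for any pair, so there is no cycle. Conversely, profiles without cycles can be rationalized in any order with a fixed state.
\end{proof}

The repetition in (iii) is needed. Lemma~\ref{lem:linear} rationalizes the first half of Table~\ref{tab:intro} with $z=(1,0,-1)$, $v=(4,0,-2)$, $m=(5,3,1)$ and $c=(-\frac12,\frac12,-\frac12)$. Note also that choices now carry information about the state process. Any rationalization of a cycle needs a changing state, and any rationalization of a repeated cycle needs a state that is not persistent.

\section{Generalizing the two-state model}

We next allow more states, then more alternatives, and finally data that need not repeat.

\subsection{More than two states}

\begin{theorem}\label{thm:agents}
The restricted model is refutable with $I$ agents if, and only if, $I\geq K$. The general model is refutable with $I$ agents if, and only if,
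\[
I\geq3\ \text{ when }K=2,\qquad\qquad I\geq K^2\ \text{ when }K\geq3.
\]
\end{theorem}

Agent $i$'s choice is the sign of the linear functional $f_i(M)=p_i^\top Mu_i$ at $M_t$. So refutability comes from a standard dimension count.

\begin{lemma}\label{lem:dim}
Suppose linear functionals $f_1,\dots,f_I$ take all $2^I$ strict sign patterns on a set where a nonzero linear functional $f_0$ is nonnegative. Then $f_0,\dots,f_I$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\sum_{i\geq0}\lambda_if_i=0$, where we may take $\lambda_0\geq0$. Evaluate at a point whose strict sign pattern makes every term nonnegative. This gives $\lambda_i=0$ for $i\geq1$, and then $\lambda_0=0$.
\end{proof}

The harder part is that $K^2-1$ agents can behave arbitrarily for arbitrarily long, although transitions irreversibly erode the differences between them. The next lemma, proved in Appendix~\ref{app:agents}, supplies these agents. We add states modulo $K$. Given a matrix $W$, let $Q_s$ keep the entries $(j,j+s)$ of $W$ and have zeros elsewhere, so that $W=Q_0+\dots+Q_{K-1}$. Inequalities between matrices are entrywise.

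\begin{lemma}\label{lem:agents}
Let $K\geq3$. There are a matrix $W>0$ and $K^2-1$ pairs $(p_i,u_i)$, with $p_i>0$ and $u_i(0)>0>u_i(1)$, whose functionals $f_i$ are linearly independent and satisfy
\[
f_i(Q_s)=\begin{cases}K-i&\text{if }s=i-1,\\-1&\text{if }s\geq i,\\0&\text{otherwise,}\end{cases}\qquad s=0,\dots,K-1.
\]
In particular, $f_i(W)=0$ for all $i$, and $f_i(Q_s)=0$ for all $i\geq K$.
\end{lemma}

Call a matrix $G$ \emph{admissible} if $G^{-1}>0$, $G\one>0$ and $p_i^\top G>0$ for all $i$. For fixed $s$ and $Y$, the matrix $Q_s-\varepsilon W+\varepsilon^2Y$ is admissible for all small $\varepsilon>0$, because $Q_s^{-1}\geq0$ and its inverse is $Q_s^{-1}+\varepsilon Q_s^{-1}WQ_s^{-1}+O(\varepsilon^2)$.

\begin{lemma}\label{lem:impl}
Let $G_0,\dots,G_T$ be admissible with $G_{t-1}^{-1}G_t>0$. Give agent $i$ the prior proportional to $p_i^\top G_0$. There are transitions and common signals under which her period-$t$ belief is proportional to $p_i^\top G_t$.
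\end{lemma}

\begin{proof}
Let $d=G_t^{-1}G_{t-1}\one>0$. Then $\Gamma_t=G_{t-1}^{-1}G_t\operatorname{diag}(d)$ is stochastic. Take a binary experiment whose realized signal has likelihoods proportional to $1/d$. Then $\Gamma_tD_t$ is a positive multiple of $G_{t-1}^{-1}G_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agents}]
Suppose all $2^I$ profiles occur in rationalizable data. Apply Lemma~\ref{lem:dim}, with $f_0$ the sum of the entries, to the matrices $M_t$. This gives $I+1\leq K^2$. In the restricted model, apply it to the vectors $q_t$ in the proof of Proposition~\ref{prop:res} to get $I+1\leq K$. Conversely, if $I\leq K-1$, affinely independent $z_i$ let us solve \eqref{eq:lin} for any data. The general model with $K=2$ is covered by Theorem~\ref{thm:two}, since a triple cycle is possible exactly when $I\geq3$.

It remains to rationalize arbitrary data when $K\geq3$ and $I=K^2-1$. Use Lemma~\ref{lem:agents} and start from an admissible $G_0=Q_0-\varepsilon_0W$. Suppose $G_{t-1}$ has been built. Let $s$ be the largest number in $\{0,\dots,K-1\}$ such that agents $1,\dots,s$ all choose $y$ in period $t$. The formula in Lemma~\ref{lem:agents} gives $x_{i,t}f_i(Q_s)\geq0$ for every $i$. By independence, some matrix $Y$ has $f_i(Y)=x_{i,t}$ for every $i$. Put
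\[
G_t=Q_s-\varepsilon W+\varepsilon^2Y .
\]
Since $f_i(W)=0$, we have $x_{i,t}f_i(G_t)\geq\varepsilon^2>0$. For small $\varepsilon$, the matrix $G_t$ is admissible, and $G_{t-1}^{-1}G_t>0$ because $G_{t-1}^{-1}Q_s>0$. Lemma~\ref{lem:impl} completes the proof.
\end{proof}

The priors and utilities in this construction do not depend on the data, so one fixed group of $K^2-1$ agents can produce every history. We also obtain the order of the number of states needed to explain a typical panel. The lower bound is the counting argument of \citet{AFR}.

\begin{corollary}
All data is rationalizable with $\min\{T+1,\max\{3,\lceil\sqrt{I+1}\,\rceil\}\}$ states. If $K\leq\min\{T,\sqrt I\}/40$, at most a fraction $2^{-IT/10}$ of data sets is rationalizable.
\end{corollary}

\begin{proof}
For the first claim, use Theorem~\ref{thm:agents}, or Proposition~\ref{prop:res} with affinely independent $m_t$. For the second, \citet{War} shows that $m$ polynomials of degree at most $d$ in $n\leq m$ variables have at most $(4edm/n)^n$ strict sign patterns. The $p_i^\top M_tu_i$ are $IT$ cubics in $2KI+K^2T\leq IT/10$ variables. So there are at most $(120e)^{IT/10}<2^{9IT/10}$ patterns.
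\end{proof}

\subsection{More than two alternatives}

Now let the alternatives be $1,\dots,N$. They are \emph{ordered} if each utility $U_i(n,\omega)$ is concave in $n$ for every $\omega$, nondecreasing in $n$ for $\omega=0$ and nonincreasing for $\omega=1$. Observed choices must again be strictly optimal.

\begin{theorem}\label{thm:mult}
With $K\geq3$ states and $N\geq3$ ordered alternatives, the general model is refutable with $I$ agents if, and only if, $I\geq K^2-1$.
\end{theorem}

We use a variant of the previous construction. Take small numbers $m_0>\dots>m_T>0$ and any matrices $Y_t$, and let
\begin{equation}\label{eq:slow}
G_t=Q_0-m_tW+\eta Y_t .
\end{equation}
At $\eta=0$ these matrices are admissible, and $G_{t-1}^{-1}G_t$ is the identity plus $(m_{t-1}-m_t)G_{t-1}^{-1}W>0$. So Lemma~\ref{lem:impl} applies for small $\eta$. Moreover, $f_i(G_t)=\eta f_i(Y_t)$ for the $K^2-2$ indices $i\geq2$.

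\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Suppose agents $2,\dots,K^2-1$ choose arbitrary alternatives $n_{i,t}$. Let $U_i(n,\omega)=nu_i(\omega)-\eta n^2/2$, and pick $Y_t$ with $f_i(Y_t)=n_{i,t}\,p_i^\top(Q_0-m_tW)\one$. Under \eqref{eq:slow}, agent $i$'s expectation of $u_i$ is $\eta(n_{i,t}+O(\eta))$. So $n_{i,t}$ is strictly optimal for small $\eta>0$.

Conversely, suppose everyone chooses $2$ in period 1 and all profiles in $\{1,3\}^I$ follow. In a rationalization, some convex combination $w_i$ of $U_i(2,\cdot)-U_i(1,\cdot)$ and $U_i(3,\cdot)-U_i(2,\cdot)$ has expectation zero in period 1. By concavity, its expectation is negative when $i$ chooses $1$ and positive when she chooses $3$. So the functionals $A\mapsto p_i^\top M_1Aw_i$ take all sign patterns on nonnegative matrices. By Lemma~\ref{lem:dim}, they and $A\mapsto A_{01}$ are independent. All of them vanish at the identity, so $I+1\leq K^2-1$.
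\end{proof}

\subsection{Arbitrary finite data}

The class $\exists\R$ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP.

\begin{theorem}\label{thm:hard}
Fix $K\geq2$ and either the restricted or the general model.
\begin{enumerate}
\item[(i)] In the restricted model with $K=2$, data is rationalizable if, and only if, it has no cycle.
\item[(ii)] In every other case, deciding rationalizability is $\exists\R$-complete. Moreover, for every $n$, there is data that is not rationalizable although any $n$ or fewer of its periods, kept in order, are.
\end{enumerate}
\end{theorem}

Part (i) combines Proposition~\ref{prop:res} with the theorem of \citet{DR}. Part (ii) is proved in Appendix~\ref{app:hard}. Its second sentence rules out a finite list of forbidden patterns, with no complexity assumption. The main case is $K=2$. There, the order in which agents overtake one another compares ratios of distances between their beliefs, and such comparisons can express arithmetic.

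\section{Applications}

\subsection{Testing for discrimination}
\citet{DR} read a cycle between two employers, across two groups of applicants, as evidence of taste-based discrimination. Theorem~\ref{thm:hard}(i) shows that different priors cannot explain such a cycle if the state is binary and fixed. The same is true if the state is redrawn each period from an agreed distribution, since then all beliefs coincide. The binary state is essential, however. With three states, a test needs three employers under a common prior and nine in the general model.

\subsection{Committees}
Suppose the state is binary and persistent. If members $i$ and $j$ vote $(x,y)$ and later $(y,x)$, Lemma~\ref{lem:gap} shows that $i$ has the higher prior. The later vote then shows that she also has the higher threshold. One reversal thus reveals both how the members' priors differ and how their preferences differ. A return to $(x,y)$ refutes the model, since the lemma would then also give $j$ the higher prior.

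\section{Concluding remarks}

Common signals restrict choices even without a common prior. With two states, the restriction on recurring choices is as simple to check as the original one. With $K\geq3$ states, restrictions first appear at $K^2$ agents. We have not determined the exact number of periods needed for a refutation. For $K,N\geq3$ and utilities that need not be concave, our arguments show only that the number of agents needed is $K^2-1$ or $K^2$.

\appendix

\section{Proof of Lemma~\ref{lem:agents}}\label{app:agents}

In this appendix, $\rho=(\rho_0,\dots,\rho_{K-1})$ is a variable vector. Let $B(\rho)$ be the matrix whose row $s$ is $\rho^\top Q_s$, and let $\Delta(\rho)=\det B(\rho)$, a form of degree $K$. The functional of a pair $(\rho,u)$ takes the values $B(\rho)u$ on $Q_0,\dots,Q_{K-1}$.

\medskip
\noindent\emph{Step 1: choosing $W$.} Begin with the matrix that has ones in rows $0$ and $1$ and at position $(2,1)$, and zeros elsewhere. Row $s$ of $B(\rho)$ then has $\rho_0$ in column $s$ and $\rho_1$ in column $s+1$. The last row also has $\rho_2$ in column $1$. Three permutations contribute to the determinant, and
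\[
\Delta=\rho_0^K+(-1)^{K-1}\rho_1^K+(-1)^K\rho_0\rho_1^{K-2}\rho_2 .
\]
This has degree one in $\rho_2$ with coprime coefficients, so it is irreducible. It has a positive zero with $\rho_0=\frac12$, $\rho_1=1$ and $\rho_2=2(1-(-\frac12)^K)$, at which $\partial\Delta/\partial\rho_2\neq0$. At this zero the first $K-1$ rows of $B$ are independent, and the kernel is spanned by $(1,-\frac12,\frac14,\dots)$.

Now perturb $W$ to be strictly positive. The reducible forms of degree $K$ are closed in projective space, being a finite union of images of compact sets. So $\Delta$ stays irreducible. By the implicit function theorem, its zero set contains a $(K-1)$-dimensional manifold $Z$ of positive vectors. By continuity, we can choose $Z$ so that, for $\rho\in Z$, the kernel of $B(\rho)$ is spanned by a vector $u^\rho$ with $u^\rho(0)>0>u^\rho(1)$.

\medskip
\noindent\emph{Step 2: agents $i\geq K$.} The functionals of the pairs $(\rho,u^\rho)$, $\rho\in Z$, vanish on every $Q_s$. We claim that their common kernel is exactly the span of the $Q_s$.

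Let $Y$ be in the common kernel. For $\rho\in Z$, the vector $\rho^\top Y$ lies in the row space of $B(\rho)$. Let $\Delta_s(\rho)$ be the determinant of $B(\rho)$ with row $s$ replaced by $\rho^\top Y$. Then $\Delta_s$ vanishes on $Z$. The common zeros of two coprime polynomials in $K$ variables have dimension at most $K-2$, so $\Delta$ divides $\Delta_s$. Comparing degrees, $\Delta_s=c_s\Delta$ for a constant $c_s$. Cramer's rule gives $\rho^\top Y=\sum_sc_s\rho^\top Q_s$ whenever $\Delta(\rho)\neq0$. Hence $Y=\sum_sc_sQ_s$.

These functionals therefore span a space of dimension $K^2-K$. Choose a basis among them as $f_K,\dots,f_{K^2-1}$.

\medskip
\noindent\emph{Step 3: agents $i<K$.} Let $\beta_i$ be the vector of values required of $f_i$. If $\rho$ is the unit vector at $j=1-i$, then $B(\rho)$ is invertible and $(B(\rho)u)_s=W_{j,j+s}\,u(j+s)$. Since $\beta_i(i-1)>0>\beta_i(i)$, the solution of $B(\rho)u=\beta_i$ has $u(0)>0>u(1)$. Take a positive $p_i$ near this unit vector, and let $u_i=B(p_i)^{-1}\beta_i$. The vectors $\beta_1,\dots,\beta_{K-1}$ are independent, while the functionals of Step 2 vanish on the $Q_s$. So all $K^2-1$ functionals are independent. \qed

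\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

We use two published results.
\begin{enumerate}
\item[(A)] An \emph{ETR-INV instance} is a list of equations of the forms $\xi=1$, $\xi+\xi'=\xi''$ and $\xi\xi'=1$. Deciding whether it has a solution with all variables in $[\frac12,2]$ is $\exists\R$-complete \citep{AAM}.
\item[(B)] Consider a compact connected subset of $\R^n$, $n\geq2$, defined by $m$ weak polynomial inequalities, and a polynomial objective. Suppose all these polynomials have integer coefficients of absolute value at most $H\geq2n+2m$, and degree at most an even number $d$. Then the minimum is zero or has absolute value at least $(2^{4-n/2}Hd^n)^{-n2^nd^n}$ \citep[Theorem 1]{JPT}.
\end{enumerate}
Apply (B) to the sum of squared errors of an unsolvable instance of length $L$. At every point of the box, some equation then fails by at least $2^{-2^{CL}}$, for an absolute constant $C$.

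\subsection{Preliminaries}

Call data \emph{fading} if \eqref{eq:lin} holds with scalars $z_i$ and slopes $m_1\geq\dots\geq m_T$. The inequalities are strict, and an increasing affine change of the slopes can be absorbed into $z_i$ and $v_i$. So the slopes can be taken strictly decreasing and inside any given open interval. Deleting or repeating periods keeps data fading.

Form $\mX^*$ from $\mX$ by adding two agents $i^+$ and $i^-$, who choose $x$ and $y$ respectively in every original period. After each original period, insert one in which $i^+$ chooses $y$ and everyone else chooses $x$.

\begin{lemma}\label{lem:star}
If $\mX$ is fading, then $\mX^*$ is rationalizable with two states, and it remains so when periods are deleted.
\end{lemma}

\begin{proof}
Take slopes in $(\frac12,1)$. Give the period inserted after $t$ slope $-m_t$ and a large intercept. Then give $i^\pm$ the values $v=0$ and $z=\pm\bar z$, with $\bar z$ larger still. Lemma~\ref{lem:linear} applies to any subsequence of periods.
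\end{proof}

\begin{lemma}\label{lem:density}
Let $K=2$, and consider periods at which $\det M_t$ is nonzero and has the same sign. Fix one of them, $s$, and put $z_i=\ell_{i,s}$.

\emph{(i)} If $s\leq t<t'$, there is a function $h\geq0$ with $h(z)\leq e^{|z-z'|}h(z')$ for all $z,z'$, such that $g_t(i,j)-g_{t'}(i,j)=\int_{z_i}^{z_j}h$ whenever $z_i<z_j$.

\emph{(ii)} Let $t<s$ and $\nu=g_t-g_s$. If $z_1<z_2<z_3<z_4$, and both $\nu(1,2)$ and $\nu(3,4)$ are less than $\nu(2,3)$, then $\min\{z_2-z_1,z_4-z_3\}<2$.
\end{lemma}

\begin{proof}
(i) The columns of $M_s^{-1}M_{t'}$ are nonnegative combinations of those of $M_s^{-1}M_t$, so $J_{s,t'}\subseteq J_{s,t}$. By \eqref{eq:phi}, we can take $h(z)=\int_{J_{s,t}\setminus J_{s,t'}}\Lambda'(z-\sigma)\,d\sigma$. The bound follows from $|\Lambda''|\leq\Lambda'$.

(ii) Let $(\alpha,\beta)$ be the possibly unbounded range of the increasing map $\phi_{t,s}$. Direct differentiation shows that its inverse has derivative $1+h_-+h_+$, where
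\[
h_-(z)=\frac1{e^{z-\alpha}-1},\qquad h_+(z)=\frac1{e^{\beta-z}-1}.
\]
So $\nu$ is the integral of $h_-+h_+$. Now $e^zh_-(z)$ is nonincreasing and $e^{-z}h_+(z)$ is nondecreasing. Therefore
\[
\nu(2,3)\leq h_-(z_2)+h_+(z_3),\quad \nu(1,2)\geq(z_2-z_1)h_-(z_2),\quad \nu(3,4)\geq(z_4-z_3)h_+(z_3).
\]
If both lengths were at least $2$, we would get $\nu(1,2)+\nu(3,4)\geq2\nu(2,3)$.
\end{proof}

\subsection{From ratios to choices}

A \emph{ratio system} consists of a finite ordered set of points and a list of clauses. A \emph{triple} is $\tau=(a,b,c)$ with $b$ strictly between $a$ and $c$, in either direction. For a strictly increasing placement $z$ of the points on the line, let
\[
R(\tau)=|z_a-z_b|\,/\,|z_b-z_c|.
\]
A \emph{clause} is a pair $(\mL,\mU)$ of nonempty sets of triples. A \emph{solution} is a placement with $R(\tau)<R(\tau')$ for every clause and all $\tau\in\mL$, $\tau'\in\mU$. A \emph{near-solution} is a placement of diameter less than $2$ with $R(\tau)<e^{2\delta}R(\tau')$ instead, where $\delta$ is the diameter of the points in that clause.

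\begin{lemma}\label{lem:data}
From a ratio system one can compute, in polynomial time, data $\mX$ in which each period belongs to at most one clause, such that:

\emph{(i)} if some of the clauses have a common solution, deleting the periods of the other clauses leaves fading data;

\emph{(ii)} if $\mX^*$ is rationalizable with two states, the system has a near-solution.
\end{lemma}

\begin{proof}
\emph{Construction.} Put two copies of the system side by side, with extreme points $a_1<a_2$ and $a_3<a_4$, where $a_2<a_3$. Put first the extra clause
\[
\mL=\{(a_1,a_2,a_3),(a_4,a_3,a_2)\},\qquad \mU=\{(a_3,a_2,a_1),(a_2,a_3,a_4)\}.
\]

Every point is an agent. For each occurrence of a triple $(a,b,c)$ in a clause, add a \emph{trio} of new agents $a',b',c'$. Order all agents by a relation $\prec$ that inserts each new agent just to one side of the corresponding point. Choose the sides so that, as unoriented intervals,
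\begin{equation}\label{eq:sides}
[a,b]\subset[a',b']\quad\text{and}\quad[b',c']\subset[b,c]
\end{equation}
for a triple in $\mL$, and so that the reverse inclusions hold for a triple in $\mU$.

Next list some rankings of the agents. The first ranks $\prec$-larger agents higher, and the last is its reverse. Between them come three rankings for each clause in turn. In these intermediate rankings, each trio and each point forms a block, and the blocks are in a fixed order. A trio with $a'\prec b'\prec c'$ is ranked from top to bottom as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & before its clause & first & second & third & after its clause\\\hline
$\mL$ & $c'b'a'$ & $c'a'b'$ & $c'a'b'$ & $a'b'c'$ & $a'b'c'$\\\hline
$\mU$ & $c'b'a'$ & $c'b'a'$ & $a'c'b'$ & $a'c'b'$ & $a'b'c'$\\\hline
\end{tabular}
\end{center}
If $c'\prec b'\prec a'$, reverse every entry. That case is symmetric throughout, so we treat only the first.

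A \emph{pass} through a ranking consists of $I-1$ periods, in which exactly its top $1,2,\dots,I-1$ agents choose $x$. The data $\mX$ makes two consecutive passes through each ranking. The \emph{date} of a ranking is the last period of its first pass. A clause of the original system owns the periods of both of its copies.

\medskip
\emph{Proof of (i).} Place two copies of the solution far apart, so that the extra clause holds. Place the new agents in the order $\prec$, and so near their points that the retained clauses also hold for the trios. This defines the $z_i$. It suffices to realize the retained rankings by the scores $mz_i-v_i$ at decreasing slopes $m$, since intercepts then produce the passes.

Give the clauses disjoint open intervals of slopes, in decreasing order. For a retained clause, choose $\theta$ strictly between the ratios of its $\mL$-trios and those of its $\mU$-trios. Pick $m_1>m_2>m_3$ in its interval with $m_2-m_3=\theta(m_1-m_2)$.

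Take one of its trios, with ratio $R$. Through the $v_i$ we can freely choose the slope $\alpha$ at which $a',b'$ tie and the slope $\beta$ at which $b',c'$ tie. Then $a',c'$ tie at $(R\alpha+\beta)/(R+1)$. At $(\alpha,\beta)=(m_1,m_3)$, this lies in $(m_3,m_2)$ if $R<\theta$, and in $(m_2,m_1)$ if $R>\theta$. Raising $\alpha$ and $\beta$ slightly in the first case, and lowering them slightly in the second, gives the rows of the table. For a deleted clause, put the ties anywhere in its interval.

Finally, add widely spaced constants to the $v_i$ of different blocks, to put the blocks in their order. Very large and very negative slopes realize the first and last rankings.

\medskip
\emph{Proof of (ii).} Agents $i^+$ and $i^-$ have a cycle in each original period and the next. By Lemma~\ref{lem:gap}, $\det M_t$ is therefore nonzero and of constant sign over the original periods. Over these periods, each difference $\ell_{j,t}-\ell_{i,t}$ keeps its sign and weakly shrinks in absolute value.

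Every agent uses both alternatives, so the scores $\ell_{i,t}-v_i$ are finite, and their differences are monotone over the original periods. Each pair of agents is separated in both passes through a ranking. So at its date the scores are ordered by that ranking. If $i\prec j$, the first and last rankings show that $\ell_{j,t}-\ell_{i,t}$ falls strictly between their dates. This difference is therefore positive, and beliefs are ordered by $\prec$.

Take a clause with dates $t_1<t_2<t_3$. Put $\mu_1=g_{t_1}-g_{t_2}$ and $\mu_2=g_{t_2}-g_{t_3}$. These are nonnegative and additive over adjacent $\prec$-intervals. If $E_k(i,j)$ is $j$'s score minus $i$'s at $t_k$, then
\[
\mu_1(a',b')-\mu_2(b',c')=E_1(a',b')-E_2(a',c')+E_3(b',c').
\]
By the table, the three signed terms are all negative for $\mL$ and all positive for $\mU$. With \eqref{eq:sides}, this gives
\begin{equation}\label{eq:mu}
\mu_1(a,b)<\mu_2(b,c)\ \text{ on }\mL,\qquad \mu_1(a,b)>\mu_2(b,c)\ \text{ on }\mU.
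\end{equation}

For the extra clause, add these inequalities in pairs. They show that $\nu=\mu_1+\mu_2$ is smaller on $(a_1,a_2)$ and on $(a_3,a_4)$ than on $(a_2,a_3)$. Let $z$ be the log-odds at the third date of this clause. By Lemma~\ref{lem:density}(ii), one copy of the system has diameter less than $2$ under $z$.

Consider a clause of that copy. By Lemma~\ref{lem:density}(i), on the interval spanned by its points, $\mu_k$ has a density with values in $[\kappa_k,e^\delta\kappa_k]$ for some $\kappa_k\geq0$. Since $\mL$ and $\mU$ are nonempty, \eqref{eq:mu} forces $\kappa_1,\kappa_2>0$. It also gives $R<e^\delta\kappa_2/\kappa_1$ on $\mL$ and $R>e^{-\delta}\kappa_2/\kappa_1$ on $\mU$. So this copy is a near-solution.
\end{proof}

\subsection{From equations to ratios}

\begin{lemma}\label{lem:etr}
From an ETR-INV instance one can compute, in polynomial time, a ratio system in which each clause belongs to at most one equation, such that:

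\emph{(i)} if some of the equations have a common solution in the box, deleting the clauses of the other equations leaves a solvable system;

\emph{(ii)} if the system has a near-solution, the instance is solvable.
\end{lemma}

\begin{proof}
\emph{Weak comparisons.} We first encode the instance by weak inequalities between ratios, counting an equality as two of them. The points come in disjoint consecutive groups. Each variable $\xi$, and each of the symbols $1$ and $2$, gets three points, whose ratio we call $r_\xi$. The reversed triple has ratio $1/r_\xi$.

Impose $r_1=1/r_1$, and impose $r_\xi\leq r_2$ and $1/r_\xi\leq r_2$ for every variable. Encode $\xi=1$ by $r_\xi=r_1$, and $\xi\xi'=1$ by $r_\xi=1/r_{\xi'}$. For each equation $\xi+\xi'=\xi''$, and also for $1+1=2$, add five points with consecutive distances $d_1,\dots,d_4$, and impose
\[
\frac{d_2}{d_1}=r_\xi,\qquad\frac{d_3}{d_4}=r_{\xi'},\qquad\frac{d_2+d_3}{d_1}=r_{\xi''},\qquad\frac{d_2+d_3}{d_4}=r_{\xi''}.
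\]
A solution of the equations satisfies these with distances $(1,\xi,\xi',1)$.

Conversely, suppose every comparison holds up to a factor $e^\varepsilon$, with $\varepsilon\leq1$. Then $(r_\xi+r_{\xi'})/r_{\xi''}\in[e^{-2\varepsilon},e^{2\varepsilon}]$ for each addition. Also $r_1=1+O(\varepsilon)$, and hence $r_2=2+O(\varepsilon)$. So the $r_\xi$ are within $O(\varepsilon)$ of $[\frac12,2]$, and their projections to this interval satisfy every equation up to $O(\varepsilon)$. All implied constants are absolute.

\medskip
\emph{Clauses.} Add a point $o$ to the left of all groups and points $b_n<\dots<b_0$ to their right, where $n>50$. Impose the clauses
\begin{align*}
R(o,b_{k+1},b_k)&<R(b_k,b_{k+1},o)&&(0\leq k<50),\\
R(o,b_{k+1},b_k)&<R(o,b_k,b_0)&&(50\leq k<n).
\end{align*}
For each weak comparison $R(a,b,c)\leq R(\tau)$, add a point $\hat a$ just beside $a$, on the side of $b$. Replace the comparison by the two clauses
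\[
R(a,\hat a,b)<R(o,b_n,b_0),\qquad R(\hat a,b,c)<R(\tau).
\]

For (i), let the $b_k$ approach $o$ fast enough. Scale the groups to fit between $o$ and $b_n$, and put each $\hat a$ close enough to $a$.

For (ii), take a near-solution and let $\lambda_k=(z_{b_k}-z_o)/(z_{b_0}-z_o)$. Every clause holds up to a factor $e^4$. For $k<50$, this gives $\lambda_{k+1}/\lambda_k<e^2/(1+e^2)<0.89$, so $\lambda_{50}<1/300$. For $k\geq50$, it gives $\lambda_{k+1}/\lambda_k<e^4\lambda_k/(1-\lambda_k)<60\lambda_k$. Thus $60\lambda_{k+1}<(60\lambda_k)^2$, and $\lambda_n<2^{-2^{n-50}}$.

The groups and the points $\hat a$ lie in an interval of length less than $2\lambda_n$. So each weak comparison satisfies
\[
R(a,b,c)=\big(1+R(a,\hat a,b)\big)R(\hat a,b,c)<(1+60\lambda_n)\,e^{4\lambda_n}R(\tau)\leq e^{64\lambda_n}R(\tau).
\]
Some point of the box therefore satisfies all equations up to $O(\lambda_n)$. Take $n$ to be a large enough constant multiple of $L$. By (B), the instance is solvable.
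\end{proof}

\subsection{From two states to many}

Let $K\geq3$. Put $k=K-3$ in the restricted model and $k=K^2-3$ in the general model. Form $\mX^\sharp$ from $\mX$ in three steps.
\begin{enumerate}
\item For each $t<T$, add one agent who chooses $x$ exactly in the periods up to $t$, and one who does the opposite.
\item Append a period in which everyone chooses $x$, and one in which everyone chooses $y$.
\item Replace each period by $2^k$ copies, and add $k$ \emph{free} agents who run through all their profiles on these copies.
\end{enumerate}

\begin{lemma}\label{lem:pad}
\emph{(i)} A subsequence of the periods of $\mX^\sharp$ is rationalizable if the periods of $\mX$ that it involves form fading data. \emph{(ii)} If $\mX^\sharp$ is rationalizable, then $\mX$ is fading.
\end{lemma}

\begin{proof}
(i) Take strictly decreasing slopes. An agent from step 1 is represented by $z=\pm\bar z$ and $v=\pm\bar z\bar m$, where $\bar m$ separates the slopes at her switch and $\bar z$ is large. The periods of step 2 need only lower slopes and extreme intercepts. So the choices of the non-free agents in the subsequence are fading. Fix a representation $(z_i,v_i,m_t,c_t)$ of them.

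In the restricted model, use Proposition~\ref{prop:res} in dimension $k+1$. The non-free agents use the first coordinate. Each free agent $j$ gets $v_j=0$ and her own unit vector, and the corresponding coordinate of the slope is set to $x_{j,t}-c_t$.

In the general model, make the slopes small, positive and strictly decreasing, and use \eqref{eq:slow}. Give the free agents the pairs numbered $3,\dots,K^2-1$ in Lemma~\ref{lem:agents}. Choose $Y_t$ so that $f_2(Y_t)=c_t$ and $f_j(Y_t)=x_{j,t}$ for each free agent $j$. The matrix $B(p_2)$ of Appendix~\ref{app:agents} is invertible, so $p_2^\top Q_0$ and $p_2^\top W$ are independent. For each non-free agent $i$, we can thus choose $w_i$ with $p_2^\top Q_0w_i=-v_i$ and $p_2^\top Ww_i=-z_i$. Give her the pair $(p_2,u_2+\eta w_i)$. Then
\[
p_2^\top G_t(u_2+\eta w_i)=\eta(c_t+m_tz_i-v_i)+O(\eta^2),
\]
and any small $\eta>0$ works.

(ii) All choices are signs of linear functionals at points of a space of dimension $k+3$ whose coordinates sum to one. These points are the $q_t$ in the restricted model and the normalized $M_t$ in the general model.

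Consider the $2^k$ copies of a period $t$. Pair the copies that differ only in the last free agent's choice, and take the point on each segment at which her functional vanishes. Repeat for the other free agents. We obtain a point $\zeta_t$ at which all free functionals vanish and all others keep their signs. By Lemma~\ref{lem:dim}, the $\zeta_t$ lie in an affine plane.

Let $\zeta_+$ and $\zeta_-$ be the points of the two periods from step 2, and put $d=\zeta_+-\zeta_-$. Every non-free functional $f_i$ is positive at $d$. Complete $d$ to a basis $d,d'$ of directions in the plane, and write $\zeta_t=\zeta_-+c_td+m_td'$. Then $f_i(\zeta_t)/f_i(d)$ has the form $c_t+m_tz_i-v_i$, so \eqref{eq:lin} holds.

For the two agents who switch after $t$, the difference of these expressions in period $s$ is an affine function of $m_s$. It is positive for $s\leq t$ and negative for $t<s\leq T$. So $\{m_1,\dots,m_t\}$ and $\{m_{t+1},\dots,m_T\}$ lie strictly on opposite sides of some number. As this holds for every $t<T$, the slopes are monotone. Changing the signs of all $m_t$ and $z_i$ if necessary, they decrease.
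\end{proof}

\subsection{Completing the proof}

With the entries of the $M_t$ as extra variables, rationalizability is a polynomial system of polynomial size. So it belongs to $\exists\R$.

Given an ETR-INV instance, build $\mX$ by Lemmas~\ref{lem:etr} and~\ref{lem:data}. Together with Lemma~\ref{lem:star}, they give
\[
\text{solvable}\ \Rightarrow\ \mX\text{ is fading}\ \Rightarrow\ \mX^*\text{ is rationalizable with two states}\ \Rightarrow\ \text{solvable}.
\]
This proves hardness for $K=2$. For $K\geq3$, Lemma~\ref{lem:pad} shows that $\mX^\sharp$ is rationalizable exactly when $\mX$ is fading.

For the last claim, fix $n$ and use the instance
\[
\xi_0=1,\qquad \xi_{j-1}\xi_j=1\quad(j=1,\dots,n+1),\qquad \xi_{n+1}+\xi_{n+1}=\xi_0 .
\]
It has no solution, so $\mX^*$ (for $K=2$) or $\mX^\sharp$ (for $K\geq3$) is not rationalizable. Without any one product equation, it is solvable: use the value $1$ before the break, and alternate $2$ and $\frac12$ after it, ending at $\frac12$. Any $n$ periods involve at most $n$ equations, so they miss one of the $n+1$ product equations. By Lemmas~\ref{lem:etr}(i) and~\ref{lem:data}(i), the periods of $\mX$ that they involve form fading data. Lemma~\ref{lem:star} or Lemma~\ref{lem:pad}(i) then rationalizes them. \qed

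\begin{thebibliography}{99}

\bibitem[Abrahamsen et al.(2018)]{AAM} Abrahamsen, M., A. Adamaszek and T. Miltzow (2018): ``The art gallery problem is $\exists\R$-complete,'' \emph{Proceedings of STOC}; arXiv:1704.06969.

\bibitem[Alon et al.(1985)]{AFR} Alon, N., P. Frankl and V. R\"odl (1985): ``Geometrical realization of set systems and probabilistic communication complexity,'' \emph{Proceedings of FOCS}.

\bibitem[Basri et al.(2009)]{Basri} Basri, R., P. Felzenszwalb, R. Girshick, D. Jacobs and C. Klivans (2009): ``Visibility constraints on features of 3D objects,'' \emph{Proceedings of CVPR}.

\bibitem[Bertschinger et al.(2023)]{Bert} Bertschinger, D., N. El Maalouly, L. Kleist, T. Miltzow and S. Weber (2023): ``The complexity of recognizing geometric hypergraphs,'' arXiv:2302.13597.

\bibitem[Bhangale and Kopparty(2015)]{BK} Bhangale, A. and S. Kopparty (2015): ``The complexity of computing the minimum rank of a sign pattern matrix,'' arXiv:1503.04486.

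\bibitem[Birkhoff(1957)]{Birk} Birkhoff, G. (1957): ``Extensions of Jentzsch's theorem,'' \emph{Transactions of the American Mathematical Society}, 85.

\bibitem[Deb and Renou(2021)]{DR} Deb, R. and L. Renou (2021): ``Dynamic choice and common learning,'' arXiv:2105.03683.

\bibitem[de Oliveira and Lamba(2019)]{DL} de Oliveira, H. and R. Lamba (2019): ``Rationalizing dynamic choices,'' working paper.

\bibitem[Dilworth(1950)]{Dil} Dilworth, R. P. (1950): ``A decomposition theorem for partially ordered sets,'' \emph{Annals of Mathematics}, 51.

\bibitem[Felsner et al.(2020)]{FPS} Felsner, S., A. Pilz and P. Schnider (2020): ``Arrangements of approaching pseudo-lines,'' arXiv:2001.08419.

\bibitem[Jeronimo et al.(2013)]{JPT} Jeronimo, G., D. Perrucci and E. Tsigaridas (2013): ``On the minimum of a polynomial function on a basic closed semialgebraic set and applications,'' \emph{SIAM Journal on Optimization}, 23; arXiv:1112.0544.

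\bibitem[Miltzow and Schmiermann(2021)]{MS} Miltzow, T. and R. Schmiermann (2021): ``On classifying continuous constraint satisfaction problems,'' \emph{Proceedings of FOCS}.

\bibitem[Mn\"ev(1988)]{Mnev} Mn\"ev, N. (1988): ``The universality theorems on the classification problem of configuration varieties and convex polytopes varieties,'' \emph{Lecture Notes in Mathematics}, 1346.

\bibitem[Paturi and Simon(1986)]{PS} Paturi, R. and J. Simon (1986): ``Probabilistic communication complexity,'' \emph{Journal of Computer and System Sciences}, 33.

\bibitem[Peters(2016)]{Peters} Peters, D. (2016): ``Recognising multidimensional Euclidean preferences,'' arXiv:1602.08109.

\bibitem[Shmaya and Yariv(2016)]{SY} Shmaya, E. and L. Yariv (2016): ``Experiments on decisions under uncertainty: A theoretical framework,'' \emph{American Economic Review}, 106.

\bibitem[Warren(1968)]{War} Warren, H. E. (1968): ``Lower bounds for approximation by nonlinear manifolds,'' \emph{Transactions of the American Mathematical Society}, 133.

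\end{thebibliography}

\end{document}
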